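\documentclass[aps,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}

\newcommand{\GeV}{{\rm\ GeV}}
\newcommand{\TeV}{{\rm\ TeV}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}

\begin{document}

\title{Delayed Echoes of a Hidden Valley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the decay rates of the pseudoscalar mesons in the hidden-valley model of Strassler and Zurek. The tree-level decay to fermion pairs, on which the model's heavy-flavor signals were based, cancels. We obtain the amplitude that replaces it. It consists of a finite one-loop term proportional to the Higgs-portal coupling, a one-loop isosinglet term, and a two-loop term that survives when both are absent. Confinement enters through two decay constants. A 200 GeV v-pion was expected to decay within a micron; for a 5 TeV $Z'$ we find a $b\bar b$ decay length of 1 mm at unit portal coupling, and about 100 m at zero coupling. Heavier v-pions can prefer $hZ$ to $b\bar b$. The portal loop also lets dark pions decay at first order in kinetic mixing, with no second Higgs doublet.
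\end{abstract}

\maketitle

With the high-luminosity phase of the Large Hadron Collider (LHC) ahead, confining hidden sectors have become a standard target of searches \cite{reviews}. Whether such a sector yields prompt jets, displaced vertices or missing energy is decided by the lifetimes of its lightest hadrons.

Here we determine the pseudoscalar decay rates in the original hidden-valley model \cite{SZ}, where ``v-quarks'' communicate with the standard model (SM) through a $Z'$. Its principal signals were derived from the v-pion width
\begin{equation}\label{old}
\frac{g'^4Q_\phi^2Q_H^2}{8\pi M^4}\,
\frac{f_{\pi}^2m_{\pi}^5}{(m_{\pi}^2-m_Z^2)^2}\sum_fN_c^fm_f^2\beta_f\ ,
\end{equation}
with $M=m_{Z'}$ and $\beta_f$ the velocity of the SM fermion $f$. Later work adopted this width \cite{heavyflavor}.

For a kinetically mixed dark photon, however, $Z$ and $Z'$ exchange are known to cancel in this decay \cite{EST}. For that reason recent models introduce $Z$--$Z'$ mass mixing through a second Higgs doublet \cite{CJLS}. Batz, Cohen, Dainelli and Knapen have lately recomputed the decay through pion--$Z'$ mixing in the model of \cite{SZ} itself \cite{BCDK}. The tree amplitude cancels in this model too, as we recall below, and we claim no novelty for that fact.

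The lifetime is therefore set by loops. Among related results, exchange of two dark photons was estimated in \cite{KSS}, and tree-level decays of an elementary pseudo-Goldstone boson to $hZ$ and $hf\bar f$ were computed in \cite{ATT}. To our knowledge, the portal loop and the two-loop amplitude that control the v-pion have not been calculated before. Our findings are as follows.
\newline $\bullet$ The coupling $\kappa|H|^2|\phi|^2$ induces the decay at one loop. We give this amplitude in closed form for arbitrary ratios of the four boson masses.
\newline $\bullet$ For $\kappa=0$ and exact v-isospin, the decay begins at two loops. We compute this amplitude completely for heavy mediators.
\newline $\bullet$ The width grows as $f_\pi^2m_\pi$, with no resonance at $m_Z$ and no extra suppression below it.
\newline $\bullet$ For a 200 GeV v-pion, it lies below (\ref{old}) by factors of $4\times10^3$ to $5\times10^8$ in our examples.

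\begin{table}[b]
\begin{tabular}{||c|c|c|c|c|c||c|c|c|c||c|c||}\hline
$q$&$\bar u$&$\bar d$&$\ell$&$e^+$&$N$&$U$&$\bar U$&$C$&$\bar C$&$H$&$\phi$\\ \hline
$-\frac15$&$-\frac15$&$\frac35$&$\frac35$&$-\frac15$&$-1$&$q_+$&$q_-$&$-q_+$&$-q_-$&$\frac25$&$2$\\ \hline
\end{tabular}
\caption{$U(1)$ charges of the left-handed fermions and the scalars of \cite{SZ}, for zero kinetic mixing; $q_++q_-=-Q_\phi=-2$.}
\label{charges}
\end{table}

\underline{The v-Model:} The new gauge group is $U(1)\times SU(n_v)$. The $U(1)$ has gauge field $X$, coupling $g'$, and the charges of Table \ref{charges}. The v-quarks $U,C$ are confined at the scale $\Lambda_v$, by interactions that we take to conserve P and C. They and three neutrinos $N_i$ obtain their masses from $\phi$, and the $N_i$ do not mix with SM neutrinos. Once kinetic mixing is rotated away, every SM field has charge
\begin{equation}\label{Q}
Q=2Q_HY-(B-L)\ ,
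\end{equation}
with $Q_H$ a free parameter. The two chiralities of $f$ then obey $Q_R-Q_L=2T_3Q_H$, where $T_3$ is the weak isospin of $f_L$.

In unitary gauge, $\sqrt2\phi=w+s$ and $\sqrt2H^0=v+h$. The scalars couple to the combinations
\[
a=g'Q_\phi X\ ,\qquad z=g'Q_HX+\tfrac12(g_1B-g_2W^3)\ ,
\]
and the Lagrangian contains
\begin{equation}\label{L}
\tfrac12(w+s)^2a^2+\tfrac12(v+h)^2z^2+a\cdot j_3+z\cdot K\ ,
\end{equation}
where
\begin{eqnarray*}
K^\mu&=&\textstyle\sum_fT_3\,\bar f\gamma^\mu\gamma_5f\ ,\\
j_{3,0}^\mu&=&\tfrac12(\bar U\gamma^\mu\gamma_5U\mp\bar C\gamma^\mu\gamma_5C)\ .
\end{eqnarray*}
By (\ref{Q}), all other neutral gauge couplings of the SM fermions are vectorlike. The potential term $\kappa|H|^2|\phi|^2$ mixes $s$ with $h$, giving masses $m_s$ and $m_h$.

For a pseudoscalar v-meson $P$ of mass $m$ we define
\[
\langle0|j^\mu_{3,0}|P(p)\rangle=if_{3,0}\,p^\mu\ .
\]
We assume $f_{3,0}\ll w$, and that $m$, $\Lambda_v$, $m_{U,C}$ and $m_f$ are small compared with $M$ and $m_s$. Unless otherwise noted, so is the weak scale.

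\underline{Two Light Flavors (2LF):} For $m_U,m_C\ll\Lambda_v$, the meson of interest is the $\pi_v^0$. It has $f_3=f_\pi$, while $f_0$ vanishes if $m_U=m_C$.

Suppose that a single $X$ line connects the v-sector to the SM. A spinless meson can supply only the vector $p^\mu$, so the amplitude to reach any SM state $F$ is proportional to $p_\mu\langle F|2Q_HJ_Y^\mu-J^\mu_{B-L}|0\rangle$. Both currents are conserved in the SM. Hence {\it single-$X$ exchange gives no decay, to all orders in the SM and v-strong couplings.}

The propagators show how this happens at tree level. Let $G$ be the Gram matrix of $(a,z)$ with respect to canonically normalized gauge fields, so that $G_{az}=g'^2Q_\phi Q_H$, and let ${\cal W}={\rm diag}(w^2,v^2)$. The transverse Euclidean propagator is $(k^2G^{-1}+{\cal W})^{-1}$. The longitudinal one is ${\cal W}^{-1}$, which is diagonal. Thus
\begin{equation}\label{az}
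\langle a_\mu z_\nu\rangle=G_{az}\,
\frac{k^2\delta_{\mu\nu}-k_\mu k_\nu}{(k^2+m_Z^2)(k^2+M^2)}\ .
\end{equation}
Keeping only the $\delta_{\mu\nu}$ term reproduces (\ref{old}). The other term cancels it.

We now state our main result. The decay is described by ${\cal L}=-{\cal A}_f\,\partial_\mu P\,\bar f\gamma^\mu\gamma_5f$, so that
\begin{equation}\label{width}
\Gamma_{P\to f\bar f}=\frac{N_c^f}{2\pi}\,m\,m_f^2\,\beta_f\,{\cal A}_f^2\ ,
\end{equation}
with
\begin{eqnarray}\label{main}
{\cal A}_f&=&\frac{g'^2}{16\pi^2M^2}\Big\{3\kappa\,T_3Q_\phi Q_H\,\frac{\ln r}{r-1}\,f_3\nonumber\\
&&+\ \tfrac32\,g'^2(q_+^2+q_-^2)\,S_f\,f_0\\
&&-\ \frac{g'^4Q_\phi}{16\pi^2}\Big[T_3Q_H{\cal J}_f+3S_f\sum_i{\cal N}_i\Big]f_3\Big\}\ .\nonumber
\end{eqnarray}
Here $r=m_s^2/M^2$, $S_f=Q_L^2+Q_R^2$, and $\kappa$ is the $\overline{\rm MS}$ coupling at the scale $M$. The two-loop functions are
\begin{eqnarray}
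{\cal J}_f&=&u_vu_fJ_{FF}-u_vQ_H^2J_F(0)\nonumber\\
&&-\ Q_\phi^2u_fJ_F(r)+Q_\phi^2Q_H^2J_S(r)\ ,\label{Jf}\\
{\cal N}_i&=&\int_0^\infty\!\frac{x\,dx}{(x+1)^2}\,{\cal F}\Big(\frac{xM^2}{m_{N_i}^2}\Big)\ ,\label{Ni}\\
{\cal F}(y)&=&\int_0^1\!dt\,\frac{(1-2t)^2}{1+t(1-t)y}\ ,\nonumber
\end{eqnarray}
where $u_v=q_+^2-q_+q_-+q_-^2$ and $u_f=Q_L^2+Q_LQ_R+Q_R^2$. The $J$'s are given for all $r$ in (\ref{Jint}). With $\zeta=\pi^2/6$ and $c=2\sqrt3\,{\rm Cl}_2(\pi/3)=3.5159$,
\begin{eqnarray}\label{Jnum}
J_{FF}&=&9c-7\zeta-3=17.13\ ,\nonumber\\
J_F(0)&=&6c-6\zeta-8=3.23\ ,\nonumber\\
J_F(1)&=&4c-12\zeta+8=2.32\ ,\nonumber\\
J_S(1)&=&\tfrac12(43+\zeta-19c)=-11.08\ .
\end{eqnarray}

Every loop integral below converges as a power in the infrared. The loops are therefore controlled by momenta at which the v-quarks are weakly coupled, and confinement enters only through $f_3$ and $f_0$. Each line of (\ref{main}) is the leading term of its kind. We neglect its higher-loop corrections, and powers of the light masses over $M$ or $m_s$.

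For numerical examples we take $q_+=-2$ and $Q_H=\frac25$, as in \cite{SZ}, together with $m_s=M$, $m_b=3\GeV$ and $\beta_b=1$. Then ${\cal J}_b=21.6$, and the partial decay length is
\begin{equation}\label{ctau}
\Gamma_{b\bar b}^{-1}=\frac{1.0\ {\rm m}}{\kappa_{\rm eff}^2}\,
\frac{(20\GeV)^3}{f_3^2\,m}\left(\frac{M/g'}{10\TeV}\right)^4 ,
\end{equation}
where
\begin{equation}\label{keff}
\kappa_{\rm eff}=\kappa-2g'^2\frac{f_0}{f_3}-\Big(0.046-0.013\sum_i{\cal N}_i\Big)g'^4\ .
\end{equation}
The next three sections derive (\ref{main}).

\underline{Higgs Mixing:} The v-quark Lagrangian is invariant under $U\leftrightarrow C$, $X\to-X$. The $f_3$ terms therefore come from diagrams with an odd number of $X$ lines attached to v-quarks, and the $f_0$ terms from an even number. Attaching $s$ to a v-quark costs a v-quark mass, which we neglect.

At one loop, then, an $f_3$ term has a single attachment. This is equivalent to replacing $j_3$ by $-f_3\partial P$ in (\ref{L}). Now shift $a\to a+\partial\vartheta$ at fixed $z$, with $\vartheta=f_3P/w^2$, and rotate the fermions accordingly. This is an anomaly-free gauge transformation of every field except $\phi$. It removes the $P$--$a$ mixing and leaves, to first order in $P$,
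\begin{equation}\label{LP}
{\cal L}_P=(2ws+s^2)\,a^\mu\partial_\mu\vartheta\ ,
\end{equation}
along with phases $e^{\pm i\vartheta}$ in the Yukawa couplings of $\phi$.

At one loop these phases reach the SM only through a single $X$, and so do not contribute. The same holds for tadpoles, and for diagrams in which the $s$ and $a$ of (\ref{LP}) recombine into an $a$. Two possibilities remain.

First, $s$ and $a$ may end separately on the outgoing fermion line. The Yukawa vertex then supplies the factor $m_f$. The rest of the integrand is odd in the loop momentum when the external momenta and $m_f$ vanish. With the derivative in (\ref{LP}), this makes the diagram smaller than the next one by $m^2$ or $m_f^2$ over a heavy mass squared.

Second, $s$ and $a$ may mix into $h$ and $z$, and meet at the vertex $vhz^2$. This generates a term $\delta\,z\cdot\partial\vartheta$, with
\[
\delta\;\delta_{\mu\nu}=-4vw\int\!\frac{d^4k}{(2\pi)^4}\,\langle sh\rangle\langle a_\mu z_\nu\rangle\ .
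\]
We insert (\ref{az}) and $\langle sh\rangle=-\kappa vw/[(k^2+m_h^2)(k^2+m_s^2)]$. The transverse projector averages to $\frac34\delta_{\mu\nu}$, and we obtain
\begin{eqnarray}\label{delta}
\delta&=&\frac{3\kappa\,G_{az}v^2w^2}{16\pi^2}\,I\ ,\\
I&=&\int_0^\infty\!\frac{x^2\,dx}{\prod_i(x+m_i^2)}
=\sum_i\frac{m_i^4\ln m_i^2}{\prod_{j\ne i}(m_i^2-m_j^2)}\ ,\nonumber
\end{eqnarray}
where $m_i$ runs over $m_Z,m_h,M,m_s$. No expansion in the ratios of these masses has been made. The integral is finite and positive, so it has no accidental zeros.

By (\ref{L}), the longitudinal part of $z$ now equals $-\delta\,\partial\vartheta/v^2$. Its coupling to $K$ gives
\begin{equation}\label{A1}
{\cal A}_f=\frac{3\kappa\,g'^2Q_\phi Q_H}{16\pi^2}\,T_3\,I\,f_3\ .
\end{equation}
For heavy $Z'$ and $s$, $M^2I\to\ln r/(r-1)$, which yields the first line of (\ref{main}).

As a check of sign and normalization, we can apply the same loop to the $Z$ and $W$ masses in the SM. It gives $\Delta\rho=-(3g_1^2/64\pi^2)\ln m_h^2$, the known Higgs logarithm \cite{PT}.

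\underline{No Higgs Mixing:} For $\kappa=0$, the $f_3$ amplitude starts at two loops. Every vertex joining $s$ to $X$ has two $X$ legs, and single-$X$ exchange does not contribute. Only two classes of diagram are left: either three $X$ lines cross to the SM, or a fermion triangle turns one $X$ into two.

We set $v=0$, write $A=g'X$, and work in Euclidean space with soft external momenta. A light particle of charge $Q$ and current $J$ enters the action as $-QA\cdot J$. Tree exchange gives $-qQ(g'^2/M^2)J\cdot J'$. This is also the form of the Minkowski Lagrangian, so current-current coefficients can be read off directly.

Let $A$ carry hard momenta, and eliminate the hard modes of the light particle from $\slashed p-Q\slashed A$ or $(p-QA)^2$. The soft modes then see, in place of $QA$, the field $Q^2R_2+Q^3R_F$ for a fermion and $Q^3R_0$ for $H$. Here
\begin{eqnarray}\label{R}
\slashed R_2&=&\slashed A\,\slashed p^{-1}\slashed A\ ,\qquad
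\slashed R_F=\slashed A\,\slashed p^{-1}\slashed A\,\slashed p^{-1}\slashed A\ ,\nonumber\\
R_0^\alpha&=&-2A^2\,(p^2)^{-1}A^\alpha\ .
\end{eqnarray}
We have taken $A$ transverse, as SM current conservation permits. For the scalar, a vertex $-2A\cdot p$ next to an external leg is then already of first order in the soft momentum. It can occur only once, and the other vertex must be $A^2$; this gives $R_0$.

{\it Three $X$ lines.} A v-quark of charge $q$ can emit the three lines itself, through $q^3R_F$. It also creates a soft field $\bar A=qJ/(Q_\phi^2w^2)$, which enters the $s$-exchange term
\[
-\tfrac12w^2Q_\phi^4\,(A+\bar A)^2\,(p^2+m_s^2)^{-1}(A+\bar A)^2\ .
\]
The total is $-J\cdot(q^3R_F-qQ_\phi^2R_s)$, where $R_s$ is $R_0$ with $p^2\to p^2+m_s^2$.

On the SM side, the Higgs current becomes $v^2z$ after symmetry breaking, and then $-K$ when $z$ is eliminated. We project on the axial currents using $q_R^3-q_L^3=Q_\phi u_v$ and $Q_R^3-Q_L^3=2T_3Q_Hu_f$. In $d=4-2\epsilon$ dimensions the result is
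\begin{eqnarray}\label{A3}
{\cal A}_f&=&-f_3T_3Q_\phi Q_H\\
&&\times\frac1d\big\langle(u_vR_F-Q_\phi^2R_s)\cdot(u_fR_F-Q_H^2R_0)\big\rangle\ ,\nonumber
\end{eqnarray}
where the correlator has three propagators and zero total momentum. This has the form (\ref{Jf}). Each $J$ is a correlator $\langle R\cdot R'\rangle/d$, in units of $g'^6/[(16\pi^2)^2M^2]$.

Set $M=1$, and let the lines carry momenta with $k_1+k_2+k_3=0$. Write $x_i=k_i^2$ and $y_1=k_2\cdot k_3/(x_2x_3)$, and define $y_2,y_3$ cyclically. Let $\sigma_{ij}$ be the squared sine of the angle between $k_i$ and $k_j$, and put
\[
\av{g}=\int\frac{d^4k_1\,d^4k_2}{\pi^4}\,\frac{g}{(x_1+1)(x_2+1)(x_3+1)}\ .
\]
Acting on Weyl spinors, four-vectors are quaternions. The unit quaternions obey $e_\mu\xi\bar e_\mu=4\,{\rm Re}\,\xi$ and $e_\mu\xi e_\mu=-2\bar\xi$. The vertex of $R_F$ is the sum over the six orderings $(ijl)$ of
\[
-\varepsilon_i\,\bar k_i\,\varepsilon_j\,\bar k_l\,\varepsilon_l/(x_ix_l)\ .
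\]
This sum vanishes when any polarization $\varepsilon_i$ is replaced by $k_i$, so transverse projectors acting on it can be dropped.

For $J_{FF}$ we contract $(123)$ with each ordering:
\newline $\bullet$ $(123)$ gives $64/(x_1x_3)$;
\newline $\bullet$ $(321)$ gives $16(1-\sigma_{13})/(x_1x_3)$;
\newline $\bullet$ $(132)$ and $(231)$ give $16y_1/x_1$ each;
\newline $\bullet$ $(213)$ and $(312)$ give $16y_3/x_3$ each.
\newline The last four add up to $-32/(x_1x_3)$.

For $J_F$ we contract leg 1 with the current index, and leg 2 with leg 3. The orderings $(123)$, $(132)$, $(213)$ give $8y_2$, $8y_3$, $-4y_1$, and so do their reverses. We then use $y_2+y_3=-y_1-2\sigma_{23}/x_1$.

For $J_S$ the transverse projectors $\Pi_i$ must be kept. Two Wick contractions give $\tr\Pi_1\,\tr\Pi_2\Pi_3=(d-1)(d-1-\sigma_{23})$. The other four give $\tr\Pi_1\Pi_2\Pi_3=d-1-\frac12\Sigma$, with $\Sigma=\sigma_{12}+\sigma_{13}+\sigma_{23}$. Altogether,
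\begin{eqnarray}\label{J2}
J_{FF}&=&4\av{\frac{3-\sigma_{12}}{x_1x_2}}\ ,\nonumber\\
J_F&=&4\av{\frac{3y_1+4\sigma_{23}/x_1}{x_1+r}}\ ,\\
J_S&=&\frac8d\av{\frac{(d-1)(d-1-\sigma_{23})}{x_1(x_1+r)}+\frac{2d-2-\Sigma}{x_2(x_1+r)}}\ .\nonumber
\end{eqnarray}

We first integrate over $k_2$ at fixed $x=x_1$, and write $[g]=\pi^{-2}\!\int d^4k_2\,g/\{(x_2+1)(x_3+1)\}$. Partial fractions and the law of sines, $\sigma_{23}/x_1=\sigma_{13}/x_2=\sigma_{12}/x_3$, reduce these integrals to tadpoles and to the bubbles $1/\epsilon+b_{mn}$, where
\begin{eqnarray*}
b_{00}&=&2-\ln x\ ,\qquad b_{10}=2-(1+1/x)\ln(1+x)\ ,\\
b_{11}&=&2-\tau\coth(\tau/2)\ ,\qquad x=2\cosh\tau-2\ .
\end{eqnarray*}
One further Feynman integral is needed, for $n=0,1$:
\[
\int\!\frac{d^dk_2\,\sigma_{12}}{\pi^2x_2(x_3+n)}
=\frac32\int_0^1\!t\,dt\Big\{\frac1\epsilon-\frac23-\ln[(1-t)(n+tx)]\Big\} .
\]
The results are $[1]=1/\epsilon+b_{11}$ and
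\begin{eqnarray*}
\ell_1&\equiv&[1/x_2]=b_{10}-b_{11}\ ,\\
\ell_2&\equiv&[1/(x_2x_3)]=b_{00}-2b_{10}+b_{11}\ ,\\
\ell_3&\equiv&[\sigma_{23}]=x\ell_1-\tfrac14x^2\ell_2+\tfrac12(b_{10}-1)\ ,\\
\ell_4&\equiv&[\sigma_{12}/x_2]\\
&=&\frac{2-3x+(x^2+5x-2)b_{10}}{4x}-\frac{x+4}{4}\,b_{11}\ ,
\end{eqnarray*}
together with
\begin{eqnarray*}
&&[y_1]=\tfrac12x\ell_2-\ell_1\ ,\qquad[\sigma_{13}/x_2]=\ell_3/x\ ,\\
&&[\sigma_{23}/x_2]=\tfrac34\{xb_{00}-(x-1)b_{10}-1\}-\ell_3\ .
\end{eqnarray*}

The only divergence is the pole of $[1]$ in $J_S$, and it renormalizes $\kappa$. To see this, restore the term $\kappa|H|^2$ beside $Q_\phi^2A^2$ in the source of $s$. The Higgs field then feels the potential $-2q\kappa\,J\cdot(p^2+m_s^2)^{-1}A$, which takes the place of $Q_H^2A^2$ in $Q_H^3R_0$. Contracting the two $A$'s reproduces the first line of (\ref{main}), now from the unbroken phase, with $3\to4(d-1)/d$. In the sum with (\ref{A3}), the bare $\kappa$ appears in the combination
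\[
\kappa-\frac{2g'^4Q_\phi^2Q_H^2}{16\pi^2}\,(d-1)\Big(\frac1\epsilon+b_{11}\Big)\ .
\]
Minimal subtraction thus replaces $(d-1)[1]$ by $3b_{11}-2$. At $x=0$, both the pole and the constant agree with the Coleman--Weinberg potential $(3m_X^4/64\pi^2)\{\ln(m_X^2/\mu^2)-\frac56\}$ \cite{CW}, where $m_X^2=2g'^2(Q_\phi^2|\phi|^2+Q_H^2|H|^2)$.

The remaining measure is $x\,dx/(x+1)$, and we arrive at three convergent integrals:
\begin{eqnarray}\label{Jint}
J_{FF}&=&4\int_0^\infty\!dx\,\frac{3\ell_1-\ell_4}{x+1}\ ,\nonumber\\
J_F(r)&=&\int_0^\infty\!dx\,\frac{2x^2\ell_2+4x\ell_1+8(b_{10}-1)}{(x+1)(x+r)}\ ,\\
J_S(r)&=&\int_0^\infty\!\frac{dx}{(x+1)(x+r)}\Big\{\tfrac12x^2(1-x)\ell_2\nonumber\\
&&+\ (x-3)b_{10}+(18-2x)b_{11}+2x-9\Big\}\ .\nonumber
\end{eqnarray}
They can be evaluated term by term with an upper cutoff, whose powers and logarithms cancel in the sum. For $b=(b_{00},b_{10},b_{11})$ the finite parts are
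\begin{eqnarray*}
\textstyle\int xb\,dx&=&(0,\,-\tfrac34,\,-\tfrac52)\ ,\\
\textstyle\int b\,dx&=&(0,\,-1-\zeta,\,-2)\ ,\\
\textstyle\int b\,dx/(x+1)&=&(\zeta,\,-\zeta,\,-c)\ ,\\
\textstyle\int b\,dx/(x+1)^2&=&(2,\,2-\zeta,\,2-\tfrac23c)\ .
\end{eqnarray*}
The constant $c$ comes from $\int_0^\infty\tau\,d\tau/(2\cosh\tau-2\cos\varphi)={\rm Cl}_2(\varphi)/\sin\varphi$. With $\int_0^\infty(1-b_{10})\,dx/(x^2+x)=1$, these give (\ref{Jnum}).

{\it Fermion triangles.} The triangles of massless fermions cancel along with the gauge anomalies. What survives is the mass dependence of the $N$ loop,
\[
-\tfrac12{\rm Tr}\ln\{i(\slashed p-Q_N\slashed A\gamma_*)+m_N\}\ ,
\]
where $\gamma_*=+1$ on left-handed fields. With $S=(i\slashed l+m_N)^{-1}$, the insertion of $\bar A$ is
\begin{eqnarray*}
S\slashed{\bar A}\gamma_*S&=&-\bar A\cdot\partial_l\,\frac{\slashed l\gamma_*}{l^2+m_N^2}\\
&&+\ \frac{2m_N^2\slashed{\bar A}+im_N[\slashed{\bar A},\slashed l]}{(l^2+m_N^2)^2}\,\gamma_*\ .
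\end{eqnarray*}
After symmetrizing under $l\to-l-k$, the first term gives a mass-independent surface term, which belongs to the cancelled anomaly. The second contributes to the action, for each momentum $k$,
\begin{eqnarray*}
&&Q_N^3m_N^2\int\!\frac{d^4l}{(2\pi)^4}\,
\frac{\tr\gamma_*\slashed{\bar A}\slashed A_{-k}(2\slashed l+\slashed k)\slashed A_k}
{(l^2+m_N^2)^2\,\{(l+k)^2+m_N^2\}}\\
&&\qquad=\frac{Q_N^3}{32\pi^2}\,{\cal F}(k^2/m_N^2)\;\tr\gamma_*\slashed{\bar A}\slashed A_{-k}\slashed k\slashed A_k\ .
\end{eqnarray*}
A soft Higgs line cannot saturate this antisymmetric tensor. On a fermion line there are two equal contractions with $R_2$. We use $\tr(Y\gamma_\mu\gamma_\rho\gamma_\nu)\gamma_\nu\gamma_\rho\gamma_\mu=24Y$ for $Y=\gamma_*\slashed{\bar A}$, and find that the charges seen by $\bar A$ shift by
\[
\delta Q_{L,R}=\pm\frac{6g'^4}{(16\pi^2)^2}\,Q_N^3Q_{L,R}^2\sum_i{\cal N}_i\ .
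\]
Since ${\cal A}_f=-f_3g'^2Q_\phi(\delta Q_R-\delta Q_L)/(2M^2)$ and $Q_N=-1$, this completes the third line of (\ref{main}).

This last mechanism is the one by which the anomaly renormalizes the axial current in QED. For a Dirac fermion with vector gauge couplings, the same steps give Adler's coefficient $\frac34(\alpha/\pi)^2$ \cite{Adler}.

\underline{One Light Flavor (1LF):} For $m_U\ll\Lambda_v\ll m_C$, the lightest pseudoscalar is the $\eta'_v$, and $f_0\simeq f_3$. The box diagrams with two $X$ lines now matter. They are the contraction of $R_2$ on the v-quark with $R_2$ on $f$; there is no corresponding term for the Higgs current. The identity $\gamma_{[\mu\rho\nu]}\otimes\gamma_{[\mu\rho\nu]}=6\gamma_\alpha\gamma_5\otimes\gamma_\alpha\gamma_5$ and the integral $\int_0^\infty dx/(x+M^2)^2=1/M^2$ give
\[
{\cal L}=\frac{3g'^4q^2Q^2}{16\pi^2M^2}\,
(\bar\psi\gamma^\alpha\gamma_5\psi)(\bar\psi'\gamma_\alpha\gamma_5\psi')
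\]
for chiral fields $\psi,\psi'$ of charges $q,Q$. Summing over chiralities and keeping the axial parts yields the second line of (\ref{main}).

In our example the $\eta_v'$ has $\kappa_{\rm eff}\simeq\kappa-2g'^2$. At small $\kappa$ it is therefore far shorter-lived than a $\pi_v^0$ of equal mass. The same term affects the $\pi_v^0$ if $m_U\neq m_C$, and overtakes the two-loop term when $|f_0/f_3|\agt0.02g'^2$. Vector v-mesons couple to the transverse propagator, and their tree-level decays are unchanged.

\underline{Other Decays:} Two tree-level channels survive the shift leading to (\ref{LP}). The phase in the $N$ mass term is a coupling $\frac12m_N\vartheta\,\bar Ni\gamma_5N$, up to sign, so
\begin{equation}
\Gamma_{P\to NN}=\frac{g'^4Q_\phi^4}{16\pi M^4}\,f_3^2\,m\,m_N^2\,\beta_N\ .
\end{equation}
In our example this is about $10^4\beta_N(m_N/m_b)^2/\kappa_{\rm eff}^2$ times $\Gamma_{b\bar b}$. Visible decays thus require each $N_i$ to be very light, or heavier than $m/2$.

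The vertex (\ref{LP}) also gives $P\to hZ$, as in \cite{ATT}. The field $s$ contains $h$ with amplitude $\kappa vw/m_s^2$, and $X$ contains $Z$ with amplitude $g'Q_Hvm_Z/M^2$. The coefficient of $hZ^\mu\partial_\mu P$ therefore has magnitude $2\kappa G_{az}f_3v^2m_Z/(m_s^2M^2)$. For the $\pi_v^0$, up to corrections of order $m_{U,C}/\Lambda_v$,
\begin{equation}\label{hZ}
\Gamma_{hZ}=\frac{\kappa^2g'^4Q_\phi^2Q_H^2}{16\pi M^4}\,\frac{v^4}{m_s^4}\,f_3^2\,m^3\lambda^{3/2}\ ,
\end{equation}
where $\lambda=\{1-(m_h+m_Z)^2/m^2\}\{1-(m_h-m_Z)^2/m^2\}$.

This width is suppressed by $v^4/m_s^4$, but it escapes both the loop factor and the helicity flip. When the $\kappa$ term dominates (\ref{main}), all the new couplings cancel in the ratio
\begin{equation}\label{ratio}
\frac{\Gamma_{hZ}}{\Gamma_{b\bar b}}=\frac{m^2\lambda^{3/2}}{54\,m_b^2}
\left(\frac{16\pi^2v^2}{m_s^2}\,\frac{r-1}{\ln r}\right)^2 .
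\end{equation}
For $m=300\GeV$ and $m_s=M=5\TeV$ the ratio is about 9.

\underline{Existing Constraints:} From here on we take $M=5\TeV$ and $g'=0.5$, which retains the value $M/g'=10\TeV$ of \cite{SZ}. The LEP limits derived there concern spin-one production and are not altered, although they are harder to apply when the v-pions escape. The Higgs mixing angle is $0.05\kappa$, so even $\kappa=1$ lowers Higgs production rates by only a quarter of a percent.

Nucleosynthesis is more sensitive. It was argued in \cite{SZ} that some light v-meson must decay in much less than a second, and that $\Lambda_v\agt1\GeV$ suffices. In our example the charged leptons have the same $\kappa_{\rm eff}$ as the $b$ quark. For $f_\pi=m=1\GeV$, the partial lifetime for $\mu^+\mu^-$ is $0.07\,{\rm s}/\kappa_{\rm eff}^2$. This is short enough for $\kappa\sim1$, but it becomes $8\times10^3$ s for $\kappa=f_0=0$ and $m_N\ll M$. In that case even a 5 GeV v-pion has a $\tau^+\tau^-$ partial lifetime of 0.3 s. A revised bound on $\Lambda_v$ would require the hadronic widths and the thermal history, which we have not computed.

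\begin{table}[b]
\begin{tabular}{||l||c|c|c||}\hline
$f_3=m$&20 GeV&60 GeV&200 GeV\\ \hline
$\pi_v^0$, Eq.~(\ref{old})&14 cm&23 $\mu$m&0.23 $\mu$m\\ \hline
$\pi_v^0$, $\kappa=1$&1.0 m&3.7 cm&1.0 mm\\ \hline
$\pi_v^0$, $\kappa=0.1$&110 m&3.9 m&11 cm\\ \hline
$\pi_v^0$, $\kappa=0$&120 km&4.5 km&120 m\\ \hline
$\eta_v'$, $\kappa=0$&4 m&15 cm&4 mm\\ \hline
\end{tabular}
\caption{Partial decay lengths $\Gamma_{b\bar b}^{-1}$ from (\ref{ctau}), for $M=m_s=5$ TeV, $g'=0.5$ and $m/2<m_N\ll M$. We take $f_0=0$ for the $\pi_v^0$ and $f_0=f_3$ for the $\eta_v'$. The first row uses the same inputs.}
\label{lengths}
\end{table}

\underline{Signals at Hadron Colliders:} Production of v-quarks through the $Z'$ proceeds as in \cite{SZ}, but the events look different (Table \ref{lengths}). The proper decay length is the tabulated value times the $b\bar b$ branching fraction. The other fermionic widths follow from (\ref{width}), and the gluonic width from the standard formulas for axion-like particles \cite{ALP}. We note a few consequences.
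\newline $\bullet$ Heavy v-pions were expected to decay promptly, and to face irreducible QCD backgrounds. Below the $hZ$ threshold they instead give displaced vertices, even for $\kappa\sim1$.
\newline $\bullet$ For $\kappa=0$ and exact v-isospin, most v-pions leave the detector. The signal is missing energy with an occasional vertex, and far detectors become relevant.
\newline $\bullet$ The flavor content identifies the mechanism. The ratio $|{\cal A}_c/{\cal A}_b|$ is 1, 0.20 or 0.31 when the first, second or third line of (\ref{main}) dominates (the last for $m_N\ll M$).
\newline $\bullet$ If $M$ is known, the ratio (\ref{ratio}) measures $m_s$, even when that scalar is too heavy to produce.

\underline{Other Models:} The derivation of (\ref{A1}) did not use the coefficient of $B-L$ in (\ref{Q}). Setting it to zero gives a dark photon, with $|g'Q_H|\simeq\varepsilon g_1/2$ for a hypercharge mixing $\varepsilon$. If the dark quarks obtain mass from the dark Higgs field, then
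\begin{equation}
|{\cal A}_f|=\frac{3\,|\kappa\,\varepsilon\,g_1g'Q_\phi|}{64\pi^2}\,I\,f_3\ .
\end{equation}
This is linear in $\varepsilon$, whereas the amplitudes with two off-shell dark photons \cite{EST,KSS} are quadratic. For $m\ll M,m_s\ll m_Z$, the integral tends to
\[
I=\frac{\ln(m_h^2/m_Z^2)}{m_h^2-m_Z^2}\approx(108\GeV)^{-2}\ .
\]
In effect, (\ref{delta}) is a calculable value for the mass mixing that \cite{CJLS} obtains from a second doublet. It is present whenever the kinetic and Higgs portals are both open.

\underline{Final Remarks:} The v-pion of the original hidden valley does decay to heavy flavor, but at a rate set by loops and sensitive to the scalar potential. Equation (\ref{main}) gives that rate at leading nonvanishing order, with or without Higgs mixing and v-isospin breaking. It does not cover CP violation in the v-sector, which would let the v-pion mix directly with the Higgs boson. Higher orders are also needed near points where its terms cancel one another. Converting these lifetimes into LHC limits will require a simulation of v-hadronization and of the detectors, which we have not attempted.

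\end{document}
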